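\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Leading singularities determine the matrices of symbol letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for the matrix that multiplies each symbol letter in the differential equations of Feynman integrals. At any kinematic singularity, the resolvent of this matrix is a leading-order intersection number with one extra variable, that is, a finite sum of products of leading singularities. The formula needs no $\nd\log$ representation and no rationalization of square roots, and the identity behind it also holds for elliptic and Calabi--Yau families. We use it to prove that every basis of logarithmic integrands with constant leading singularities obeys a canonical $\nd\log$ equation, whose residues follow by linear algebra from the incidences and multiplicities of the poles. We also obtain a selection rule for each letter separately, the exact eigenvalues of its matrix, and a formula in terms of Newton polytopes.
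\end{abstract}

\section{Introduction}

The symbol \cite{GSVV} of a polylogarithmic Feynman integral is most often obtained from a canonical differential equation \cite{Henn}. In such an equation the connection matrix is $\ep\sum_k A_k\,\nd\log W_k$, where the $W_k$ are the symbol letters and the $A_k$ are constant. The matrices $A_k$ decide which words occur in the symbol and how the integrals behave at each singularity. Canonical bases are usually sought among integrands with simple poles and constant leading singularities \cite{ABCT,Henn}, and this principle is now being extended beyond polylogarithms \cite{Forner}. One would like to know when it works, and to read the $A_k$ directly from the integrands.

Chen, Feng and Yang \cite{CFY} approached this problem with intersection theory \cite{MM}. They take a basis built from two kinds of univariate $\nd\log$ blocks, factorize its poles, and combine a leading-order (LO) and a next-to-leading-order (NLO) formula for intersection numbers. After square roots are rationalized, the letters appear as differences of pole positions. They also find a necessary condition for an entry to be nonzero and, in an example, a relation to Newton polytopes. Chen and Feng \cite{CF} later avoided the NLO formula by writing the derivative as a $\nd\log$ form of one degree higher; see \cite{HPM} for a related localization. These methods need an explicit $\nd\log$ representation. Brunello, Chestnov and Page \cite{BCP}, building on \cite{MP}, instead localize on critical points, for systems that are at most linear in $\ep$. Larkin, McLeod, Pokraka and Ren \cite{LMPR} construct the symbols of hyperplane integrals from their discontinuities.

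In this paper we treat the distance $t$ to a singularity as one more integration variable and insert a factor $t^\lambda$. We show that the LO formula, restricted to the poles over $t=0$, then computes the whole resolvent of the residue of the connection (Theorem~\ref{th1}). The formulas of \cite{CFY,CF} correspond to the first two terms of its expansion at large $\lambda$. The identity holds in every geometry. It leads to a proof of the canonical form for all logarithmic bases with constant leading singularities, and to a way of computing the equation without writing down any integrand (Theorem~\ref{th2}).

The closest mathematical results are the LO formula itself \cite{Matsumoto,MH} and the recursive computation of intersection numbers \cite{Mizera,Weinzierl}, in which inverse residue matrices are summed over all singular fibres. Comparing the two suggests an equality of global sums. We prove an equality for each fibre separately, with no assumption about the other fibres.

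\section{Letter matrices from intersection theory}\label{sec:main}

We consider integrals
\begin{equation}
\int u\,\varphi\,,\qquad u=\prod_i P_i(z,s)^{\beta_i}\,,
\end{equation}
where $\varphi$ is an $n$-form in $z=(z_1,\dots,z_n)$ and $s$ denotes the kinematics. Integer and half-integer powers are put into $\varphi$. The $\beta_i$ are independent and generic, and are specialized at the end to combinations of $\ep$ and regulators $\delta_i$. All the $z_j$ are included among the polynomials $P_i$. Let $U_s$ be the complement of their zeros. If $\varphi$ contains square roots of the $P_i$, we let $U_s$ be the cover on which these are single valued. We then fix a parity under the sign changes, and make all constructions equivariantly. The number $N$ of master integrals is the dimension of the twisted cohomology $H^n(U_s)$ in that parity.

The global version of the factorization of poles is a smooth projective compactification $X_s$ of $U_s$ whose boundary $D_s$ has simple normal crossings. For a component $E$ of $D_s$ we put $\gamma_E=\ord_E u$. This linear form in $\beta$ is nonzero, since otherwise all $z_j$ and $1/P_i$ would be regular on $E$, and $E$ would not lie on the boundary. A \emph{corner} $p$ is a point where $n$ components meet, and $\gamma_p$ is the product of their $\gamma_E$. We shrink the kinematic space and pass to a finite cover $S$ on which $(X_s,D_s)$ varies smoothly and the components and corners are single valued.

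An $n$-form is \emph{logarithmic} if it is holomorphic on $U_s$ and has at most simple poles on $D_s$. Its iterated residues $r_p(\varphi)$ at the corners are its \emph{leading singularities}. They are antisymmetric in the order of the components. For logarithmic forms the LO formula \cite{Matsumoto,MH} reads
\begin{equation}\label{LO}
\ip{\varphi}{\psi}=\sum_p \frac{r_p(\varphi)\,r_p(\psi)}{\gamma_p}\,.
\end{equation}
We call a vector $(r_p)$ \emph{balanced} if it obeys the residue theorem on each compact curve in which all but one of the components at a corner meet. We will use the following consequence of Deligne's theory \cite[\S3.2]{HodgeII}; see also \cite{BD}.
\begin{quote}
(D) On a smooth projective variety with a simple normal crossing divisor, the vectors of corner residues of logarithmic top forms are exactly the balanced vectors.
\end{quote}

Now take an algebraic curve in $S$, and let $t$ be a local coordinate at any point of its completion. Typically $t=0$ is a Landau singularity. By resolution of singularities, the family over a small punctured disc extends to a smooth $(n+1)$-fold $X$, projective over the disc. We can arrange that the boundary $D$, including the whole fibre $t=0$, has simple normal crossings. For its components we put
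\begin{equation}
\gamma_E=\ord_E u\,,\qquad m_E=\ord_E t\,.
\end{equation}
We call $E$ \emph{vertical} if $m_E>0$ and \emph{horizontal} otherwise. The corners $P$ of $D$, where $n+1$ components meet, all lie over $t=0$.

An algebraic integrand $\varphi$ is \emph{logarithmic at $t=0$} if $\Phi=\nd\log t\wedge\varphi$ is logarithmic on $X$. We then write $r_P(\varphi)$ for the corner residues of $\Phi$. Any integrand $\bigwedge_j\nd\log W_j$ with algebraic $W_j$ that is regular on the $U_s$ has this property, because $\Phi$ is again a $\nd\log$ form. Define
\begin{equation}\label{Z}
Z_{\varphi\psi}(\lambda)=\sum_P\frac{r_P(\varphi)\,r_P(\psi)}{\prod_{E\ni P}(\gamma_E+\lambda m_E)}\,.
\end{equation}
Let $\theta$ be the action of $t\partial_t$ on cohomology classes, so that $t\partial_t\int u\varphi=\int u\,\theta\varphi$.

\begin{theorem}[Resolvent formula]\label{th1}
Let $\varphi$ and $\psi$ be logarithmic at $t=0$. Then $\ip{\theta^k\varphi}{\psi}$ is holomorphic at $t=0$ for every $k\ge0$, and for large $\lambda$
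\begin{equation}\label{res}
\sum_{k\ge0}\frac{(-1)^k}{\lambda^{k+1}}\,\ip{\theta^k\varphi}{\psi}\Big|_{t=0}=Z_{\varphi\psi}(\lambda)\,.
\end{equation}
\end{theorem}

We call $\ip{\theta^k\varphi}{\psi}|_{t=0}$ the $k$th \emph{moment}. The theorem does not assume that the family is polylogarithmic, or that logarithmic forms span the cohomology. Its proof is in Appendices~\ref{A} and~\ref{B}, together with a version for integrands with poles of any order.

Suppose that a set of such forms $\varphi_I$ is closed under $\theta$, and that its intersection matrix $\eta$ is invertible at $t=0$. The theorem then says that the differential equation has at most a simple pole. Its residue $A$ satisfies
\begin{equation}\label{matrix}
(\lambda+A)^{-1}\,\eta=Z(\lambda)\,.
\end{equation}

Equation~\eqref{Z} uses only the numbers $r_P$, which suggests that the integrands can be dispensed with. Each corner $p$ of the generic fibre traces out a curve in $X$. This curve ends at one corner $P(p)$, whose only vertical component has $m_E=1$. An \emph{extension} of a balanced vector $(r_p)$ is a balanced vector $(r_P)$ of the same parity with $r_{P(p)}=r_p$. Here the vertical component is ordered first. Finding an extension means solving linear equations with coefficients $\pm1$.

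\begin{theorem}[Canonical form]\label{th2}
Logarithmic forms span the twisted cohomology if and only if the bilinear form $\sum_p r_pr'_p/\gamma_p$ has rank $N$ on balanced vectors. Suppose so, and choose rational balanced vectors $r^1,\dots,r^N$ whose Gram matrix $\eta$ is invertible. Let $\varphi_I$ be any logarithmic forms with the constant leading singularities $r^I$.
\begin{enumerate}
\item[(i)] The $\varphi_I$ are a basis, and their connection matrix is
\begin{equation}\label{CDE}
M=\sum_k A_k(\beta)\,\nd\log W_k(s)\,.
\end{equation}
The $W_k$ are algebraic functions. The entries of the $A_k$ are rational functions of $\beta$, with rational coefficients and homogeneous of degree one.
\item[(ii)] At every point $t=0$ of every curve as above, each $r^I$ has an extension. For any choice of extensions, the residue $A=\sum_kA_k\ord_tW_k$ satisfies \eqref{matrix}, with $Z$ given by \eqref{Z}.
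\item[(iii)] If the $\varphi_I$ remain a basis at a special value of $\beta$, then $M$ is regular there. In particular, if they remain a basis without regulators, then $M$ becomes $\ep$ times a $\nd\log$ form with rational coefficients.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{C}. The integrands are not assumed to be $\nd\log$ forms, and the boundary may contain curves of any genus. We may take the $W_k$ multiplicatively independent modulo constants. Their divisors on a smooth compactification of $S$ are then linearly independent. Hence the residues in (ii) determine all of $M$, including its algebraic letters.

\section{Structure of the letter matrices}

A corner lying on $v$ vertical components contributes to \eqref{Z} from order $\lambda^{-v}$ on. The coefficient of $\lambda^{-2}$ therefore gives
\begin{equation}\label{first}
\ip{\theta\varphi}{\psi}\Big|_{t=0}
=\sum_{P\in E}\frac{\gamma_E}{m_E^2}\,\frac{r_P(\varphi)r_P(\psi)}{\gamma^{h}_P}
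-\sum_{P\in E\cap E'}\frac{1}{m_Em_{E'}}\,\frac{r_P(\varphi)r_P(\psi)}{\gamma^{h}_P}\,.
\end{equation}
The first sum runs over the corners with exactly one vertical component $E$, and the second over those with exactly two, $E$ and $E'$. The factor $\gamma_P^h$ is the product of the horizontal $\gamma$'s at $P$. In the setting of Theorem~\ref{th2} the left side is an entry of $A\eta$. The two sums replace the contributions of shared $n$-variable and $(n-1)$-variable poles in \cite{CFY}, and they contain no pole positions.

Call a corner \emph{active} if it lies on at least two vertical components, or on one with $\gamma_E\ne0$. An inactive corner contributes a constant times $1/\lambda$ to $Z$. This gives the \textbf{selection rule} for the singularity $t=0$:
\begin{quote}
$(A^k\eta)_{IJ}$ vanishes for all $k\ge1$ if and only if $\lambda Z_{IJ}(\lambda)$ is independent of $\lambda$. This is the case whenever no active corner carries nonzero residues of both $\varphi_I$ and $\varphi_J$.
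\end{quote}
The rule of \cite{CFY} is a necessary condition on an entry as a whole. The present rule applies to each singularity separately and covers its repeated occurrences in the symbol. Since \eqref{first} is a sum of matrices of rank one, the rank of $A$ is at most the number of active corners.

The poles of \eqref{matrix} give the \textbf{spectrum of a letter}. A linear form $\kappa$ is an eigenvalue of $A$ exactly when the matrix $Z$ has a pole at $\lambda=-\kappa$. The order of the pole is the size of the largest Jordan block for $\kappa$. In particular, $\kappa=\gamma_E/m_E$ for a vertical component $E$, and a block of size $j$ requires $j$ such components through one corner. If only one component has the ratio $\kappa$, the spectral projector $\Pi_\kappa$ is given by
\begin{equation}\label{proj}
(\Pi_\kappa\,\eta)_{IJ}=\frac1{m_E}\sum_{P\in E}\frac{r^I_P\,r^J_P}{\prod_{E'\ni P,\;E'\ne E}(\gamma_{E'}-\kappa m_{E'})}\,.
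\end{equation}
The sum is the LO formula on $E$ for the twist $u\,t^{-\kappa}$. The vertical components thus play the role of the regions in an asymptotic expansion \cite{BS}. When their exponents are distinct, $A\eta$ is the sum of their intersection matrices, weighted by $\kappa/m_E$.

As a first example take $u=z^a(z-t)^b(z-1)^c$. The fibre $t=0$ has two components, both with $m_E=1$. One meets $z=0$ and $z=t$ and has $\gamma=a+b$. The other meets $z=1$ and $z=\infty$ and has $\gamma=0$. Balancing fixes the residue at their intersection to be $\pm(r_0+r_t)$. Equation~\eqref{first} gives
\begin{equation}
(a+b)\Big(\frac{r_0r_0'}{a}+\frac{r_tr_t'}{b}\Big)-(r_0+r_t)(r_0'+r_t')
=\frac{(br_0-ar_t)(br_0'-ar_t')}{ab}\,.
\end{equation}
This has rank one. For $\nd\log z$ and $\nd\log(z-t)$ it gives the entries $b/a$, $a/b$ and $-1$ found in \cite{CFY}.

\section{Corners from Newton polytopes}

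For some integrands no resolution has to be carried out. Suppose that the total space is the complement of the zeros of some Laurent polynomials in a torus with coordinates $y_0,\dots,y_n$. Suppose also that $t$ and the $P_i$ are products of integer powers of these polynomials, and that $\Phi=\pm\bigwedge_j\nd\log y_j$. For a Laurent polynomial $f$, let $\trop f(w)$ be the minimum of $w\cdot e$ over its Newton polytope. Extend $\trop$ additively to products of powers.

Choose a projective unimodular fan on whose cones each $\trop f$ is linear and $\trop t$ does not change sign. Then
\begin{equation}\label{newton}
Z_{\varphi\varphi}(\lambda)=\sum_\sigma\ \prod_{w}\frac1{\trop u(w)+\lambda\trop t(w)}\,.
\end{equation}
The sum is over the maximal cones $\sigma$ on which $\trop t$ is nonnegative and not identically zero. The product is over the primitive generators $w$ of $\sigma$.

To prove this, note that at a fixed point of the toric variety each $f$ is a monomial times a unit. The boundary already has simple normal crossings there, and $t$ or $1/t$ is regular. We may therefore use a resolution that is an isomorphism near all fixed points \cite{Szabo}. A divisor on which $\Phi$ has a pole maps onto a closed toric stratum, and every such stratum contains a fixed point. So $\Phi$ has no pole on the exceptional divisors. Its corner residues are $\pm1$ at the fixed points and zero elsewhere, and \eqref{newton} follows. The polynomials need not be nondegenerate. Without $t$, such cone sums are known from \cite{AHL,MH}.

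If $t$ is one of the coordinates, \eqref{newton} is the Laplace transform of $R(h)=\int\nd^nw\,e^{-\trop u(w,h)}$ wherever the integrals converge. The $k$th moment is $(-1)^kR^{(k)}(0)$. For almost every $w$ and small $h$, the minimum in $\trop P_i$ is attained at a vertex of the Newton polytope of $P_i$ in $z$. Hence the first moment involves only the orders in $t$ of the vertex coefficients. This is the vertex rule observed in the example of \cite{CFY}, now for arbitrary polynomials.

That example is the cut kite, with $u=z_4^{\delta_1}z_5^{\delta_2}\mathcal G^{-\ep}$, $\varphi_1=\nd\log z_4\wedge\nd\log z_5$ and
\begin{equation}
\mathcal G=m^4(s-2m^2)+m^2(m^2-s)(z_4+z_5)+(s+2m^2)z_4z_5-z_4^2z_5-z_4z_5^2\,.
\end{equation}
The integral over a cone can be evaluated without adding rays. The poles in $\lambda$ therefore come only from the vertices of the tropical curve of $\mathcal G$ at $h=1$. By \eqref{proj}, each residue is the cone sum for the monomials that dominate at that vertex. For a twist $x^ay^b(1+x+y)^{-\ep}$ this sum is $\ep/[ab(\ep-a-b)]$.

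At $t=s-2m^2$ the vertices are $(0,0)$ and $(1,1)$. The first has exponent zero. The second has $\kappa=\delta_1+\delta_2-\ep$ and $(a,b)=(\delta_1,\delta_2)$. At $t=s-m^2$ the vertices are $(0,0)$, $(-1,2)$ and $(2,-1)$. The second of these has $\kappa=2\delta_2-\delta_1$ and $(a,b)=(\delta_1-2\delta_2,\delta_2)$, and the third is its mirror image. For all $k\ge1$ we find
\begin{align}
s=2m^2:&\qquad (A^k\eta)_{11}=-\frac{\ep\,(\delta_1+\delta_2-\ep)^{k-1}}{\delta_1\delta_2}\,,\\
s=m^2:&\qquad (A^k\eta)_{11}=-\frac{\ep\,(2\delta_2-\delta_1)^{k-1}}{\delta_2(\ep-\delta_1+\delta_2)}+(\delta_1\leftrightarrow\delta_2)\,.
\end{align}
For $k=1$ these agree with \cite{CFY}. For $k=2$ there is an independent check. At $s=m^2$ and $\delta_1=\delta_2=\delta$, the data of \cite{CFY} give the first row $(-2/\delta,0,1/\ep,1/\ep)$ for the symmetric matrix $B=A\eta$. With the matrix $\eta^{-1}$ given there,
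\begin{equation}
(B\eta^{-1}B)_{11}=\frac{4(\ep-2\delta)}{\ep}+\frac{16\delta}{\ep}-\frac{2(3\ep+4\delta)}{\ep}=-2\,,
\end{equation}
as our formula predicts.

Our last example lies outside the scope of \cite{CFY,CF}. It is the $L$-loop banana integral in $2-2\ep$ dimensions, with arbitrary nonzero masses and $t=1/s$. Use Feynman parameters $x_0=1,x_1,\dots,x_L$ and put $g=(\sum_im_i^2x_i)(\sum_i1/x_i)$. Up to normalization,
\begin{equation}
u=t^{L\ep}\Big(\prod_ix_i\Big)^{\ep}\Big(\sum_i\frac1{x_i}\Big)^{(L+1)\ep}(1-tg)^{-L\ep}\,,\qquad
\varphi=\frac{\bigwedge_{i\ge1}\nd\log x_i}{1-tg}\,.
\end{equation}
We give each factor, and also $\sum_im_i^2x_i$, a regulator, and remove these after applying \eqref{newton}. With $y=tg/(1-tg)$ we have $\Phi=\nd\log y\wedge\bigwedge_i\nd\log x_i$ and $t=y/[(1+y)g]$.

The maximal cones are labelled by an ordering of $w_0,\dots,w_L$ and the sign of $w_y$. Each ordering has $L$ generators, with denominators $\lambda,\lambda+\ep,\dots,\lambda+(L-1)\ep$. The generators $w_y=1$ and $w_y=-1$ give $\lambda+L\ep$ and $-L\ep$. Thus
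\begin{equation}
Z_{\varphi\varphi}=\frac{(L+1)!}{\prod_{j=0}^{L-1}(\lambda+j\ep)}\Big(\frac1{\lambda+L\ep}-\frac1{L\ep}\Big)
=-\frac{(L+1)!}{L\ep\prod_{j=1}^{L}(\lambda+j\ep)}\,.
\end{equation}
In terms of the Stirling numbers of the second kind, the moments are
\begin{equation}
\ip{\theta^k\varphi}{\varphi}\Big|_{t=0}=(-1)^L\,\frac{(L+1)!}{L}\,S(k+1,L)\,\ep^{\,k-L}\,.
\end{equation}
They vanish for $k<L-1$, as expected for a Calabi--Yau variety of dimension $L-1$. The poles of $Z$ reproduce the known large-momentum exponents $\ep,\dots,L\ep$ of the maximal cut \cite{BDFKN}.

\section{Summary and outlook}

We have shown that one sum over corners gives every power of the residue of the connection between logarithmic integrands, at any singularity and in any geometry. When such integrands span the cohomology, constant leading singularities force a canonical $\nd\log$ equation. Its residues, their eigenvalues and their largest Jordan blocks then follow from the incidences and multiplicities of the boundary components.

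Two limitations remain. First, the spanning condition of Theorem~\ref{th2} has to be tested in a given representation, and we do not claim that every polylogarithmic family passes this test. When it fails, Theorem~\ref{th1} still holds, but we do not reconstruct the connection away from its singularities. Second, outside the toric case one needs a resolution of the singular fibre. It would be useful to obtain the active corners directly from the Landau equations, and to evaluate the strata integrals of Appendix~\ref{B} for master integrals with higher poles.

\appendix

\section{Intersection numbers from boundary strata}\label{A}

Let $Y$ be a complex manifold of dimension $d$ with a simple normal crossing divisor $D$. Let $\omega$ be a closed holomorphic logarithmic one-form with residues $\gamma_E\neq0$, and put $\nabla_\pm=\nd\pm\omega\wedge$. Write $x_E$ for a local equation of the component $E$.

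A \emph{smooth logarithmic form} is locally a combination, with $C^\infty$ coefficients, of wedge products of the $\nd\log x_E$ and smooth one-forms. Such forms are locally integrable. If no $\gamma_E$ is an integer, they resolve $Rj_*\mathcal L=j_!\mathcal L$, where $\mathcal L$ is the twisted local system and $j$ is the inclusion of $Y\setminus D$ \cite{Deligne,EV}.

For a set $K$ of $k$ components, let $D_K$ be their intersection, with $D_\emptyset=Y$. Residues are defined by removing the factors $\nd\log x_E$ from the left. For forms $\alpha,\alpha'$ of total degree $2d$, with $\alpha$ of compact support, define
\begin{equation}\label{P}
\cP(\alpha,\alpha')=\sum_Ka_K\int_{D_K}c_K(\alpha,\alpha')\,,\qquad a_K=\prod_{E\in K}\frac{-2\pi i}{\gamma_E}\,,
\end{equation}
where $c_K(\alpha,\alpha')=(-1)^{k(k-1)/2+k\deg\alpha}\,\Res_K\alpha\wedge\Res_K\alpha'$.

\begin{lemma}
If $\alpha$ has compact support and $\deg\alpha+\deg\alpha'=2d-1$, then
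$\cP(\nabla_+\alpha,\alpha')+(-1)^{\deg\alpha}\,\cP(\alpha,\nabla_-\alpha')=0$.
\end{lemma}

\begin{proof}
Let $\iota_E$ be the contraction with $x_E\,\partial/\partial x_E$. On $\alpha\otimes\alpha'$ let $\iota'_E$ and $\iota''_E$ act on the first and the second factor, with the usual sign rule. Put $Q_E=\iota'_E\iota''_E$ and $\mathcal D=\nabla_+\otimes1+1\otimes\nabla_-$, and let $\mu$ be the wedge product. The $Q_E$ commute, $c_K$ is the restriction of $\mu\prod_{E\in K}Q_E$ to $D_K$, and $\mu\mathcal D=\nd\mu$.

By Cartan's formula, $\iota_E\nabla_\pm+\nabla_\pm\iota_E=\pm\gamma_E$ up to terms that vanish on $E$. Hence $[Q_E,\mathcal D]=-\gamma_E(\iota'_E+\iota''_E)$ on $E$. Since $\mu(\iota'_E+\iota''_E)=\iota_E\mu$, we get
\begin{equation}
c_K\mathcal D=\nd c_K-\sum_{E\in K}\gamma_E\Res_Ec_{K\setminus E}\,.
\end{equation}
Stokes' theorem gives $\int_{D_K}\nd\chi=-2\pi i\sum_{E\notin K}\int_{D_{K\cup E}}\Res_E\chi$ for a compactly supported smooth logarithmic form $\chi$. In $\cP\circ\mathcal D$ the integral of $\Res_Ec_K$ therefore has the coefficient $-2\pi i\,a_K-\gamma_Ea_{K\cup E}=0$.
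\end{proof}

Let $Y$ be projective, with no $\gamma_E$ an integer. By the lemma, $\cP$ depends only on cohomology classes. Each class has a representative supported away from $D$, for which $\cP=\int\alpha\wedge\alpha'$. So $\cP$ is the intersection pairing, which we normalize as
\begin{equation}\label{norm}
\ip{\alpha}{\alpha'}=(-1)^{d(d-1)/2}(2\pi i)^{-d}\,\cP(\alpha,\alpha')\,.
\end{equation}
A stratum contributes only if $\alpha$ and $\alpha'$ together contain at least as many antiholomorphic differentials as its dimension. For holomorphic top forms only the corners remain, and we recover \eqref{LO}.

\section{Proof of the resolvent formula}\label{B}

We apply Appendix~\ref{A} to $X$ with the twist $u\,t^\lambda$. The residues are $\gamma_E+\lambda m_E$, and none is an integer for generic $\beta$ and $\lambda$. The forms $\Phi=\nd\log t\wedge\varphi$ and $\Psi=\nd\log t\wedge\psi$ are holomorphic of top degree, hence closed.

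The direct images of $j_!\mathcal L$ on the disc are locally constant away from $t=0$. Their stalks at $t=0$ vanish by proper base change, because the whole fibre lies in $D$. Such sheaves have no cohomology on a disc, so $H^*(X,j_!\mathcal L)=0$. Thus
\begin{equation}
\Phi=\nabla_+\xi
\end{equation}
for a smooth logarithmic $n$-form $\xi$. The restrictions of $\xi$ to the fibres are closed. Their classes form a single-valued holomorphic solution of $(\theta+\lambda)\xi=\varphi$ on the punctured disc. Let $g(t)=\ip{\xi}{\psi}$, and let $g_0$ be its constant Laurent coefficient.

Choose a smooth function $\rho(t)$ of compact support that equals one near $t=0$. The lemma gives $\cP(\nabla_+(\rho\xi),\Psi)=0$, that is,
\begin{equation}\label{two}
\cP(\rho\Phi,\Psi)+\cP(\nd\rho\wedge\xi,\Psi)=0\,.
\end{equation}
In the first term both forms have type $(n+1,0)$. Only corners contribute, and
\begin{equation}
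\cP(\rho\Phi,\Psi)=(-1)^{n(n+1)/2}(2\pi i)^{n+1}Z_{\varphi\psi}(\lambda)\,.
\end{equation}
In the second term $\nd\rho$ vanishes near $t=0$, so only horizontal strata contribute. On them $c_K(\nd\rho\wedge\xi,\Psi)=(-1)^n\,\nd\rho\wedge\nd\log t\wedge c_K(\xi,\psi)$. We integrate over the fibres first, using \eqref{norm}, and then use $\int\nd\rho\wedge g\,\nd\log t=-2\pi i\,g_0$. The result is
\begin{equation}
\cP(\nd\rho\wedge\xi,\Psi)=-(-1)^{n(n+1)/2}(2\pi i)^{n+1}g_0\,.
\end{equation}
Hence $g_0=Z_{\varphi\psi}(\lambda)$.

It remains to expand $g_0$. The Gauss--Manin connection is regular singular \cite{Deligne}. So there is a meromorphic basis in which $\theta$ is $t\partial_t$ plus a holomorphic matrix. The coefficients of $\varphi$ in this basis are meromorphic, and so are the pairings of the basis with $\psi$. For generic $\lambda$ the single-valued solution of $(\theta+\lambda)\xi=\varphi$ is unique. It is therefore the convergent Laurent series obtained by recursion.

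Only finitely many orders of this series enter $g_0$, and on these $\theta$ acts as a finite matrix. For large $\lambda$ we may thus expand $(\theta+\lambda)^{-1}$ as a geometric series. This proves \eqref{res} with constant Laurent coefficients in place of the values at $t=0$. Finally, replace $\psi$ by $t^j\psi$ with $j\ge1$. All corner residues then vanish, so the coefficient of $t^{-j}$ in $\ip{\theta^k\varphi}{\psi}$ is zero. This completes the proof of Theorem~\ref{th1}. \qed

The holomorphy of $\Phi$ and $\Psi$ was needed only to evaluate $\cP(\rho\Phi,\Psi)$. An arbitrary integrand, multiplied by a sufficient power of $t$, is a section of the relative logarithmic de Rham cohomology over the disc. It is then represented by a closed smooth logarithmic form $\Phi$ divisible by $\nd\log t$. For two such forms the horizontal strata drop out of $\cP(\rho\Phi,\Psi)$, because $\nd\log t$ occurs twice. So \eqref{res} holds for these representatives as well, with $Z$ replaced by the part of \eqref{P} that comes from the compact strata over $t=0$. That part is taken with the exponents $\gamma_E+\lambda m_E$ and normalized as in \eqref{norm} with $d=n+1$.

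\section{Proof of the canonical form}\label{C}

\paragraph{The basis.}
The variety $U_s$ is affine. When no $\gamma_E$ is an integer, its twisted cohomology is concentrated in degree $n$, has the constant dimension $N$, and is perfectly paired with its dual. By \eqref{LO} and (D), logarithmic forms span it exactly when the corner form has rank $N$. A symmetric matrix of rank $N$ has an invertible principal minor of size $N$, so the vectors $r^I$ exist. By (D) the forms $\varphi_I$ exist, and after shrinking $S$ they can be chosen algebraic in $s$. They are a basis because $\eta$ is invertible. The matrix $M$ is algebraic in $s$, and $(M\eta)_{IJ}$ is the pairing of the derivative of $\varphi_I$ with $\varphi_J$.

\paragraph{Homogeneity.}
Lift a coordinate field $\partial_s$ to a smooth vector field $v$ of type $(1,0)$ on the total space, logarithmic along the boundary. Lift $\varphi_I$ to a smooth logarithmic form $\tilde\varphi$ of type $(n,0)$. The derivative of $\varphi_I$ is represented on the fibre by $\alpha_0+\alpha_1$, where
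\begin{equation}
\alpha_0=\iota_v\,\nd\tilde\varphi\,,\qquad \alpha_1=\iota_v(\nd\log u\wedge\tilde\varphi)\,.
\end{equation}
The form $\alpha_1$ is linear in $\beta$ and has type $(n,0)$. The form $\alpha_0$ is independent of $\beta$ and has types $(n,0)$ and $(n-1,1)$.

Pair their sum with $\varphi_J$ using \eqref{P}. Only corners and curves contribute. The corner residues of $\alpha_0$ are $\partial_sr^I_p=0$. There remain the corner terms of $\alpha_1$, proportional to $\beta_i/\gamma_p$, and the curve terms of $\alpha_0$, proportional to $1/\gamma_{E_1}\cdots\gamma_{E_{n-1}}$. Both have degree $1-n$ in $\beta$, while $\eta$ has degree $-n$. Hence
\begin{equation}\label{dec}
M=\sum_jf_j(\beta)\,M_j\,,
\end{equation}
where the matrices of one-forms $M_j$ are independent of $\beta$. The finitely many $f_j\in\mathbb Q(\beta)$ have degree one and may be taken linearly independent. The two sides of the flatness condition $\nd M=M\wedge M$ have different degrees, so $M$ is closed.

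\paragraph{Existence of extensions.}
Fix a curve and a point $t=0$. Forget the twist, and consider the class of $\varphi_I$ in the ordinary cohomology of a nearby fibre $U_{t_0}$. Apply the Gysin map to $H^{n+1}(X\setminus D)$. Let $r_P$ be the period of the image on the small torus around $P$, divided by $(2\pi i)^n$.

The tori at the corners of a compact curve stratum add up to a boundary, namely that of the normal torus bundle over the curve with small discs removed. So $(r_P)$ is balanced. The torus at $P(p)$ is homologous to a bundle over a circle around $t=0$ whose fibre is the torus at $p$. So $r_{P(p)}=r^I_p$. This is the required extension.

\paragraph{The residue.}
Let $(r^I_P)$ be any extension. Complete $X$ to a smooth projective variety over the whole completed curve. Include in its normal crossing boundary all the degenerate fibres, and one more smooth fibre $t=c$. Assign $r^I_P$ to the corners over $0$, $-r^I_p$ to those over $c$, and zero to all others. This vector is balanced on the curves in each fibre and on each curve traced out by a corner $p$. By (D) it is the residue vector of a logarithmic form $\Phi_I$, which we project to the given parity.

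Write $\Phi_I=\nd\log t\wedge\varphi'_I$ near $t=0$. Then $\varphi_I'$ is logarithmic at $t=0$. Its leading singularities are holomorphic in $t$ and equal $r^I_p$ at $t=0$. By \eqref{LO}, we have $\varphi'_I=\sum_JC_{IJ}(t)\varphi_J$ in cohomology, with $C$ holomorphic and $C(0)=1$. Theorem~\ref{th1} shows that the equation for the $\varphi'_I$ has at most a simple pole, with a residue that satisfies \eqref{matrix}. The transformation $C$ changes neither property. This proves (ii) once \eqref{CDE} is known.

Now take curves transverse to the boundary divisors of a normal crossing compactification of $S$. The closed form $M$ has at most simple poles on all of them, so it is logarithmic.

\paragraph{Rational periods.}
Fix an integer vector $b$ with all $\gamma_E(b)\ne0$ and $\det\eta(b)\neq0$. Put $\beta=\ep b$ with $\ep$ a formal parameter, and $\tau=2\pi i\ep$. The twisted local system is then defined over $\mathbb Q[[\tau]]$. Choose a locally flat basis $e_1,\dots,e_N$ of its $n$th cohomology over this ring, modulo torsion.

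The comparison with smooth logarithmic forms holds over $\mathbb C[[\ep]]$. Indeed, it follows modulo each power of $\ep$ by induction from the untwisted case, and the cohomology groups are finite dimensional at each step. So each $e_a$ is represented by a power series of smooth logarithmic forms. Conversely, $\varphi_I=\sum_a\Pi_{Ia}e_a$, where $\Pi$ is a power series in $\ep$.

Put $c=\Pi^{-1}$, so that $c_{aI}=\sum_J\ip{e_a}{\varphi_J}(\eta^{-1})_{JI}$. By \eqref{P}, the pairing has a pole of order at most $n$ in $\ep$. The coefficient of $\ep^{-n}$ is
\begin{equation}
\sum_p\frac{r_p(e_a|_{\ep=0})\,r^J_p}{\gamma_p(b)}\,.
\end{equation}
Here $(2\pi i)^nr_p(e_a|_{\ep=0})$ is the period of a rational class on a torus, so it is rational. Since $\eta^{-1}=\ep^n\eta(b)^{-1}$, the matrix $c$ is a power series as well. Its constant term $c_0$ is thus invertible, and $(2\pi i)^nc_0$ is rational.

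Flatness of the $e_a$ gives $\nd c=-\ep\,c\,M(b)$. Along a loop in $S$ the $e_a$ are transformed by a matrix $T(\tau)$ over $\mathbb Q[[\tau]]$. Hence
\begin{equation}
T(\tau)\,c=c\,\Big(1-\ep\oint M(b)+O(\ep^2)\Big)\,.
\end{equation}
It follows that $T(0)=1$ and $\oint M(b)=-2\pi i\,c_0^{-1}T'(0)\,c_0$. So all periods of $M(b)$ lie in $2\pi i\,\mathbb Q$.

\paragraph{The letters.}
Let $\varpi$ be an entry of $M(b)$. It is closed and logarithmic, and $H_1(S)$ is finitely generated. So $W=\exp(q\int\varpi)$ is single valued for some integer $q>0$. It is meromorphic on the compactification of $S$, hence a rational function on $S$, and $\varpi=q^{-1}\nd\log W$. The admissible vectors $b$ are Zariski dense. Each $M_j$ in \eqref{dec} is therefore a rational linear combination of finitely many $M(b)$. This proves (i).

\paragraph{Special exponents.}
The variety $U_s$ has the homotopy type of an $n$-dimensional complex. Its $n$th twisted homology is the kernel of a boundary matrix that is holomorphic in $\beta$. If the $\varphi_I$ are a basis at $\beta_0$, this kernel has its generic dimension $N$ there, and so it has a holomorphic basis nearby. The period matrix $F$ of the $\varphi_I$ on these cycles is holomorphic and invertible at $\beta_0$. Hence $M=\nd F\,F^{-1}$ is regular at $\beta_0$. Without regulators $\beta$ is $\ep$ times a rational vector, and homogeneity gives the last claim of (iii). \qed

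\end{document}
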